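\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,bbm}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\On}{\mathrm{Ord}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\GB}{\mathsf{GB}}
\newcommand{\GBC}{\mathsf{GBC}}
\newcommand{\KM}{\mathsf{KM}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=2pc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
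\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\title{A short proof of the characterizations of pretameness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holy, Krapf and Schlicht characterized the pretameness of a class forcing in terms of the preservation of axioms, the forcing theorem, Boolean completions, dense embeddings and nice names. We give a short, self-contained proof of their theorem. On the pretame side, a single monotone recursion yields Boolean completions, and with them the forcing theorem. On the other side, a single recursion yields a generic surjection from an ordinal onto the ground model, from which all the failures are read off. The argument needs fewer hypotheses than the original one: preservation of Separation implies pretameness without assuming the forcing theorem, and the characterization by nice names does not require Kelley--Morse set theory. This answers two of their questions. We also derive their characterizations of the $\On$-chain condition.
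\end{abstract}

\maketitle

\section{Introduction}

Many basic facts about set forcing fail for class forcing. Holy, Krapf and Schlicht \cite{HKS} showed that a whole list of them fail together, namely when the forcing is not pretame. The purpose of this note is to give a simpler proof of their theorem. We state it at the end of this section, after recalling their setting.

\medskip

Throughout, $\MM=\la M,\C\ra$ is a countable transitive model of $\GBC^-$, with \emph{sets} $M$ and countably many \emph{classes} $\C\supseteq M$. Here $\GB^-$ consists of $\ZF$ without Power Set, with the schemes of Separation and Collection for first-order formulas with class parameters, together with extensionality, foundation and first-order comprehension for classes. The theory $\GBC^-$ adds a well-order ${\prec}\in\C$ of $M$ whose proper initial segments are sets. Thus every proper class can be enumerated in order type $\On=\On^M$. All choices inside $\MM$ are made using $\prec$. A \emph{sequence of classes} is always coded by a single element of $\C$. Recursions whose values are sets can be carried out in $\MM$, and we will use no others there.

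A \emph{notion of class forcing} is a separative partial order $\PP=\la P,\leq\ra$ in $\C$, with greatest element $\one$. A filter on $\PP$ is \emph{generic} if it meets all dense classes. By countability, every condition lies in a generic filter. Names, check names and the name $\op(\sigma,\tau)$ for an ordered pair are as usual. The extension $\MM[G]=\la M[G],\C[G]\ra$ consists of the evaluations of the names in $M$ and of the \emph{class names} in $\C$. The rank of $\sigma^G$ is at most that of $\sigma$, so every set of ordinals in $M[G]$ is bounded in $\On$.

We write $p\Vdash\varphi$ if $\varphi$ holds in $\MM[G]$ for all generic $G\ni p$. The \emph{forcing theorem} for $\PP$ makes two assertions about each first-order formula $\varphi$ with fixed class names as parameters: the relation $p\Vdash\varphi(\vec\sigma)$ is in $\C$, and every instance of $\varphi$ that holds in $\MM[G]$ is forced by an element of $G$. We say that $\PP$ \emph{preserves} an axiom if it holds in every $\MM[G]$, and that $\PP$ \emph{adds} a function if it lies in some $\C[G]$.

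\begin{definition}
$\PP$ is \emph{pretame} if, given $p\in P$ and a sequence $\la D_i\mid i\in I\ra$ of dense classes indexed by a set, one can find $q\leq p$ and $\la d_i\mid i\in I\ra\in M$ with each $d_i\subseteq D_i$ predense below $q$. It satisfies the \emph{$\On$-cc} if all its antichains in $\C$ are sets.
\end{definition}

The term pretameness is due to Friedman \cite{Fr}. That pretame forcings satisfy the forcing theorem, and that pretameness characterizes the preservation of $\ZF^-$, goes back to Stanley \cite{St}. See \cite[Section 1]{HKS} for the history.

\begin{definition}
\begin{enumerate}
\item A \emph{Boolean $M$-completion} of $\PP$ is a Boolean algebra $\BB$ in which every subset in $M$ has a supremum, with an injective dense embedding of $\PP$ into $\BB\setminus\{0\}$, all given by classes. If every subclass has a supremum, it is a \emph{Boolean $\C$-completion}. It is \emph{unique} if every other Boolean $M$-completion is isomorphic to it over $\PP$.
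\item A \emph{nice name} is a name in $M$ of the form $\bigcup_{\alpha<\gamma}\{\check\alpha\}\times a_\alpha$, where the $a_\alpha$ are antichains.
\item A \emph{dense extension} of $\PP$ is a notion of class forcing $\QQ=\la Q,\leq\ra$ with $\PP$ as a dense suborder. $\PP$ has a property \emph{densely} if all its dense extensions have it.
\end{enumerate}
\end{definition}

By separativity, a dense embedding is an isomorphism onto its image, so dense extensions cover all dense embeddings in $\C$. As in set forcing, the generic filters $H$ on $\QQ$ and $G$ on $\PP$ correspond to each other: $G=H\cap P$, and $H$ is the upward closure of $G$. The letters $G$ and $H$ will always be related in this way.

\subsection*{Results}
The following is \cite[Theorem 1.12]{HKS}, with some hypotheses removed.

\begin{theorem}\label{main}
Let $\PP$ be a notion of class forcing for a countable transitive model $\MM$ of $\GBC^-$. Each statement below is equivalent to the pretameness of $\PP$, where for \textup{(4)} and \textup{(5)} we assume that $\C$ contains no first-order truth predicate for $M$. The clauses in square brackets may be kept or deleted.
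\begin{enumerate}
\item $\PP$ preserves $\GB^-$ (alternatively Collection, or Replacement).
\item $\PP$ \textup{[}satisfies the forcing theorem and\textup{]} preserves Separation.
\item $\PP$ \textup{[}satisfies the forcing theorem and\textup{]} adds no cofinal (alternatively, no surjective) function from an ordinal of $M$ to $\On$.
\item $\PP$ densely satisfies the forcing theorem.
\item $\PP$ densely has a Boolean $M$-completion.
\item $\PP$ satisfies the forcing theorem, and $M[H]=M[H\cap P]$ whenever $H$ is generic for a dense extension of $\PP$.
\item Whenever $H$ is generic for a dense extension $\QQ$ of $\PP$, every set of ordinals in $M[H]$ has a nice $\QQ$-name.
\end{enumerate}
\end{theorem}

In \cite{HKS}, the bracketed clauses are present, and (7) is proved for models of Kelley--Morse set theory $\KM$. Thus (2) and (7) give positive answers to \cite[Questions 7.1 and 7.4]{HKS}. We prove (4) and (5) in Section \ref{sec:ft}, (1)--(3) in Section \ref{sec:ax}, (6) in Section \ref{sec:emp} and (7) in Section \ref{sec:nice}. Section \ref{sec:cc}, which is not needed for Theorem \ref{main}, applies the same tools to the companion theorem on the $\On$-cc.

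There are two main simplifications. First, Stanley's proof of the forcing theorem, as presented in \cite[Theorem 2.4]{HKS} and recently adapted in \cite{HPS}, uses systems of set-sized witnesses that have to be amalgamated. Boolean completions are then obtained from \cite[Theorem 5.5]{HKLNS}. We keep the idea of set-sized witnesses, but our witness is just a set of conditions, and amalgamation is union. This gives the Boolean completion directly.

Second, for non-pretame forcings, \cite{HKS} uses the forcing theorem to find a cofinal function, and then carries out three separate bookkeeping constructions (Lemma 2.7, Lemma 3.2 and Theorem 6.6 there). We replace all of these by one recursion on the dense classes themselves, which gives a surjection onto $M$ and makes no use of the forcing theorem. Since $M$ contains all names, Separation then fails by Cantor's diagonal argument, and nice names fail by a diagonal argument at a least fixed point.

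The verifications that pretameness implies (1), (6) and (7) are the known ones from \cite{Fr,HKS}, organized around Lemma \ref{bound}. Other borrowed ideas are credited where they occur. No result of the cited papers is used without proof.

\section{Bounding and collapsing}\label{sec:tools}

This section contains one lemma for each side of the dichotomy, and two simple facts about dense extensions.

\begin{notation}
For a class $A\subseteq P$, let $A^\perp$ be the class of conditions incompatible with all elements of $A$. \emph{A generic filter meets exactly one of $A$ and $A^\perp$.} Consequently, $A$ is predense below $q$ if and only if every generic filter containing $q$ meets $A$. If $A$ is \emph{open}, that is, closed downwards, let $A^*$ be the maximal antichain in $A$ that is chosen greedily along $\prec$. It is predense below each element of $A$, so $A$ and $A^*$ meet the same generic filters.
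\end{notation}

\begin{lemma}\label{bound}
Let $\PP$ be pretame, let $G$ be generic, and let $\la A_i\mid i\in I\ra$ be a sequence of subclasses of $P$ with $I\in M$.
\begin{enumerate}
\item If $G$ meets every $A_i$, there are $q\in G$ and a set $d$ such that each $A_i\cap d$ is predense below $q$.
\item In any case, there is a set $d$ such that $G$ meets $A_i\cap d$ whenever it meets $A_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $E$ be the class of all $q$ for which such a set $d$ exists. Since $G$ misses every $A_i^\perp$, it suffices to show that $E\cup\bigcup_iA_i^\perp$ is dense. Suppose that $p$ has no extension in any $A_i^\perp$. Then the classes $D_i=\{r\mid r\perp p\text{ or }\exists a\in A_i\ r\leq a\}$ are dense. Take $q\leq p$ and $\la d_i\mid i\in I\ra$ as provided by pretameness. For each $i$ and each $r\in d_i$ compatible with $p$, put an element of $A_i$ above $r$ into $d$. This $d$ shows that $q\in E$.

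(2) Apply (1) to the classes $A_i\cup A_i^\perp$.
\end{proof}

That non-pretame forcings which satisfy the forcing theorem collapse the universe is shown in \cite[Lemmas 2.6 and 2.7]{HKS}. The next lemma obtains this collapse directly, for all non-pretame forcings.

\begin{lemma}\label{collapse}
If $\PP$ is not pretame, there are $p\in P$, $\kappa\in\On$ and a sequence $\la A_{i,x}\mid i<\kappa,\ x\in M\ra$ of open classes such that for every generic $G\ni p$,
\[F=\{\la i,x\ra\mid G\text{ meets }A_{i,x}\}\]
is a function from $\kappa$ onto $M$.
\end{lemma}

\begin{proof}
Let $p$ and $\la D_i\mid i<\kappa\ra$ witness the failure of pretameness. Enumerate all pairs of a condition below $p$ and a set as $\la\la q_\xi,x_\xi\ra\mid\xi\in\On\ra$. We recursively choose $i_\xi<\kappa$ and $r_\xi\in D_{i_\xi}$. At stage $\xi$, the sets
\[d_i=\{r_\eta\mid\eta<\xi,\ i_\eta=i\}\subseteq D_i\]
cannot all be predense below $q_\xi$. So we can choose $i_\xi$ and $r_\xi\leq q_\xi$ with $r_\xi\in d_{i_\xi}^\perp$, and by density we can arrange that $r_\xi\in D_{i_\xi}$.

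Let $A_{i,x}$ consist of the extensions of those $r_\xi$ with $i_\xi=i$ and $x_\xi=x$. To make $F$ total, add $\{r_\xi\mid i_\xi=i\}^\perp$ to $A_{i,\emptyset}$. Then $F$ is a function, because $r_\xi\perp r_\eta$ whenever $\xi\neq\eta$ and $i_\xi=i_\eta$. It is onto, because $\{r_\xi\mid x_\xi=x\}$ is dense below $p$ for every $x$.
\end{proof}

Whenever $\PP$ is not pretame, $p$, $\kappa$, $A_{i,x}$ and $F$ will be as in this lemma.

\begin{lemma}\label{dense}
Dense extensions of pretame forcings are pretame.
\end{lemma}

\begin{proof}
Given $u\in Q$ and dense classes $D_i\subseteq Q$, apply the pretameness of $\PP$ to a condition below $u$ and the classes $\{r\in P\mid\exists v\in D_i\ r\leq v\}$. Then replace each $r\in d_i$ by an element of $D_i$ above it.
\end{proof}

Our dense extensions are obtained by adding suprema, as in \cite[Section 1]{HKS}. Passing to an isomorphic copy, we assume from now on that no element of $P$ is an ordinal.

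\begin{lemma}\label{sup}
Let $\la B_j\mid j<\lambda\ra$ be a sequence of subclasses of $P$, where $\lambda\in\On$. There is a dense extension $\QQ$ of $\PP$ with $Q\subseteq P\cup\lambda$, and a map $j\mapsto s_j\in Q$ in $M$, defined whenever $B_j\neq\emptyset$, such that $s_j=j$ for $j\in Q\cap\lambda$, and
\[s_j\in H\iff G\text{ meets }B_j\]
for every generic filter $H$ on $\QQ$.
\end{lemma}

\begin{proof}
Put $B_r=\{r\}$ for $r\in P$, and preorder $P\cup\{j\mid B_j\neq\emptyset\}$ by letting $u\leq v$ if $B_v^\perp\subseteq B_u^\perp$. By separativity, this agrees on $P$ with the given order. Keep one element of each equivalence class, taking it from $P$ if possible, and let $s_j$ be the representative of $j$. Every element of $B_u$ is below $u$, so $P$ is dense. If $u\nleq v$, some element of $B_u$ has an extension in $B_v^\perp$. This extension is below $u$ and incompatible with $v$, so $\QQ$ is separative. Finally, $r\in P$ is below $s_j$ exactly if $B_j$ is predense below $r$, which gives the equivalence.
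\end{proof}

We call $s_j$ the \emph{supremum} of $B_j$. Any other index set can be enumerated by an ordinal. When we write down names, pairs $\la\rho,s_j\ra$ with $B_j=\emptyset$ are understood to be omitted.

\section{The forcing theorem and Boolean completions}\label{sec:ft}

We show that pretameness implies (5), that (5) implies (4), and that (4) implies pretameness if there is no truth predicate. As in \cite[Section 5]{HKLNS}, the Boolean completion will be an algebra of infinitary formulas.

\begin{theorem}\label{bc}
Every pretame $\PP$ has a Boolean $M$-completion.
\end{theorem}

\begin{proof}
Consider the class of propositional formulas in $M$ that are built from literals $r$ and $\neg r$, for $r\in P$, by forming $\bigvee\Phi$ and $\bigwedge\Phi$ for sets $\Phi$ of formulas. Negations of formulas are defined by De Morgan's laws. We define $G\models\varphi$ by reading $r$ as ``$r\in G$''. For each \emph{set} $d\subseteq P$, recursively define sets $[\varphi]_d\subseteq d$ by
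\begin{align*}
[r]_d&=\{q\in d\mid q\leq r\},&
[\textstyle\bigvee\Phi]_d&=\textstyle\bigcup_{\psi\in\Phi}[\psi]_d,\\
[\neg r]_d&=\{q\in d\mid q\perp r\},&
[\textstyle\bigwedge\Phi]_d&=\{q\in d\mid\forall\psi\in\Phi\ [\psi]_d\text{ is predense below }q\}.
\end{align*}
Compatibility and predensity refer to all of $\PP$. By induction, $[\varphi]_d$ increases with $d$. The unions $[\varphi]=\bigcup_d[\varphi]_d$ form a sequence of classes.

\begin{claim*}
For generic $G$, we have $G\models\varphi$ if and only if $G$ meets $[\varphi]$.
\end{claim*}

\begin{proof}
We use induction on $\varphi$. Literals and disjunctions are immediate. If $G$ meets $[\bigwedge\Phi]_d$, then it meets $[\psi]_d$ for all $\psi\in\Phi$, so $G\models\bigwedge\Phi$. Conversely, suppose that $G$ meets $[\psi]$ for all $\psi\in\Phi$. By Lemma \ref{bound}(1), there are $q\in G$ and a set $d$ with each $[\psi]\cap d$ predense below $q$. By Collection and monotonicity, there is a set $e\subseteq P$ containing $q$ such that $[\psi]\cap d\subseteq[\psi]_e$ for all $\psi\in\Phi$. Then $q\in[\bigwedge\Phi]_e$.
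\end{proof}

Let $\varphi\leq\psi$ mean that every generic filter satisfying $\varphi$ satisfies $\psi$. By the claim, this holds exactly if $[\varphi\wedge\neg\psi]=\emptyset$, so the relation is in $\C$. Choosing the $\prec$-least formula in each equivalence class, we obtain a Boolean algebra in $\C$, in which the supremum of a set $\Phi$ is represented by $\bigvee\Phi$. The literals $r\in P$ are nonzero, and by separativity they form a copy of $\PP$. This copy is dense: if $\varphi$ is nonzero, then there is $r\in[\varphi]$, and $r\leq\varphi$ by the claim.
\end{proof}

The next step is the classical argument with Boolean values; compare \cite[Theorems 4.3 and 5.5]{HKLNS}.

\begin{lemma}\label{ft}
If $\PP$ has a Boolean $M$-completion $\BB$, then it satisfies the forcing theorem.
\end{lemma}

\begin{proof}
We regard $P$ as a subclass of $\BB$. The upward closure $U$ of a generic filter $G$ is an ultrafilter on $\BB$. It contains the supremum of a set $a\subseteq\BB$ only if it meets $a$, since the conditions below elements of $a$ are dense below $\bigvee a$. Recursively, let $\|\sigma=\tau\|\in\BB$ be
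\[\bigwedge_{\la\rho,r\ra\in\sigma}\Big(\neg r\vee\bigvee_{\la\mu,s\ra\in\tau}(s\wedge\|\rho=\mu\|)\Big)\ \wedge\bigwedge_{\la\mu,s\ra\in\tau}\Big(\neg s\vee\bigvee_{\la\rho,r\ra\in\sigma}(r\wedge\|\rho=\mu\|)\Big).\]
By induction, $\sigma^G=\tau^G$ if and only if $\|\sigma=\tau\|\in U$. With $\Gamma$ standing for a name or a class name, put
\begin{gather*}
W_{\sigma=\tau}=\{q\in P\mid q\leq\|\sigma=\tau\|\},\qquad
W_{\sigma\in\Gamma}=\{q\in P\mid\exists\la\rho,r\ra\in\Gamma\ \ q\leq r\wedge\|\sigma=\rho\|\},\\
W_{\neg\varphi}=W_\varphi^\perp,\qquad W_{\varphi\vee\psi}=W_\varphi\cup W_\psi,\qquad W_{\exists x\,\varphi(x)}=\textstyle\bigcup_\sigma W_{\varphi(\sigma)}.
\end{gather*}
For each fixed formula $\varphi$, the $W_{\varphi(\vec\sigma)}$ form a sequence of classes. By induction on $\varphi$, a generic $G$ meets $W_{\varphi(\vec\sigma)}$ exactly if $\varphi(\vec\sigma^G)$ holds in $\MM[G]$. So whatever holds in $\MM[G]$ is forced by an element of $G$, and $q\Vdash\varphi(\vec\sigma)$ if and only if $W_{\varphi(\vec\sigma)}$ is predense below $q$.
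\end{proof}

The idea of recovering truth from a generic copy of $\la M,\in\ra$ comes from \cite[Theorem 1.3]{HKLNS} and \cite[Theorem 2.9]{HKS}; see also \cite{GHHSW}. Those proofs pass through the forcing relation for infinitary formulas. We use Fra\"iss\'e's types \cite{Fra} instead, which have obvious names.

\begin{theorem}\label{truth}
If $\PP$ densely satisfies the forcing theorem but is not pretame, then $\C$ contains a first-order truth predicate for $M$.
\end{theorem}

\begin{proof}
For tuples $\vec x=x_0,\dots,x_m$ from $M$, define hereditarily finite sets by
\[t_0(\vec x)=\{\la k,l\ra\mid k,l\leq m,\ x_k\in x_l\},\qquad t_{n+1}(\vec x)=\{t_n(\vec x,y)\mid y\in M\}.\]
Using Extensionality to eliminate equality, any formula $\varphi(v_0)$ can effectively be put into the form $\mathsf Q_1v_1\dots\mathsf Q_nv_n\,\psi$, where $\psi$ is a Boolean combination of formulas $v_k\in v_l$. Then $M\models\varphi(x)$ if and only if
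\[\mathsf Q_1h_1\in h_0\ \ \mathsf Q_2h_2\in h_1\ \dots\ \mathsf Q_nh_n\in h_{n-1}\ \ \psi',\]
where $h_0=t_n(x)$, and $\psi'$ results from $\psi$ by replacing $v_k\in v_l$ with $\la k,l\ra\in h_n$. This is a computable property of $\varphi$ and $t_n(x)$. So it suffices to show that the map $\la n,x\ra\mapsto t_n(x)$ is in $\C$.

Obtain $\QQ$ by adding the suprema $s_{i,j}$ of the classes $\bigcup\{A_{i,x}\cap A_{j,y}\mid x\in y\in M\}$, for $i,j<\kappa$. If $p\in H$, then $s_{i,j}\in H$ if and only if $F(i)\in F(j)$. For $\vec\imath=i_0,\dots,i_m<\kappa$, define $\QQ$-names by a recursion in $M$:
\[\nu_0(\vec\imath)=\{\la\la k,l\ra\check{\ },s_{i_k,i_l}\ra\mid k,l\leq m\},\qquad\nu_{n+1}(\vec\imath)=\{\la\nu_n(\vec\imath,j),\one\ra\mid j<\kappa\}.\]
Since $F$ is onto $M$, induction on $n$ gives $\nu_n(\vec\imath)^H=t_n(F(i_0),\dots,F(i_m))$ whenever $p\in H$. Therefore
\[t_n(x)=h\iff\exists i<\kappa\ \exists q\in A_{i,x}\ \big(q\leq p\text{ and }q\Vdash_\QQ\nu_n(i)=\check h\big).\]
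By the forcing theorem for $\QQ$, the right-hand side defines a class.
\end{proof}

Together with Lemma \ref{dense}, these three results prove Theorem \ref{main} for (4) and (5). They also show that every pretame forcing satisfies the forcing theorem.

\section{Preservation of axioms}\label{sec:ax}

The two theorems of this section prove Theorem \ref{main} for all versions of (1), (2) and (3).

\begin{theorem}[Stanley]
If $\PP$ is pretame, then it preserves $\GB^-$, and hence Replacement, and it adds no cofinal function from an ordinal of $M$ to $\On$.
\end{theorem}

\begin{proof}
Let $G$ be generic. Extensionality and Foundation, for sets and for classes, follow from transitivity. Pairing and Infinity have their usual names. Below, $\varphi$ may contain names and class names as parameters. By the forcing theorem, $\{\la\rho,q\ra\mid q\Vdash\varphi(\rho)\}$ is a class name, and it witnesses comprehension for $\varphi$. Now fix a name $\sigma\in M$.

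For Separation, apply Lemma \ref{bound}(2) to the classes $A_\rho=\{q\mid q\Vdash\rho\in\sigma\wedge\varphi(\rho)\}$, for $\rho\in\dom\sigma$. Then $\{\la\rho,q\ra\mid\rho\in\dom\sigma,\ q\in A_\rho\cap d\}$ evaluates to $\{x\in\sigma^G\mid\varphi(x)\}$. Union follows, since $\bigcup\sigma^G$ is contained in the evaluation of $\big(\bigcup_{\rho\in\dom\sigma}\dom\rho\big)\times\{\one\}$.

For Collection, apply Lemma \ref{bound}(2) to $A_\rho=\{q\mid\exists\mu\ q\Vdash\varphi(\rho,\mu)\}$, for $\rho\in\dom\sigma$. Choose a witness $\mu$ for each $\rho$ and each $q\in A_\rho\cap d$, and let $N$ be the set of these names. If $x\in\sigma^G$ and $\MM[G]\models\exists y\,\varphi(x,y)$, then there is such a $y$ in $(N\times\{\one\})^G$.

Finally, by Replacement, the range of a function in $\C[G]$ from an ordinal to $\On$ is in $M[G]$, so it is bounded.
\end{proof}

The point of the converse is that a class name can evaluate all names at once, whether or not the forcing theorem holds.

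\begin{theorem}\label{sep}
Suppose that $\PP$ is not pretame, and let $G\ni p$ be generic. Then $\C[G]$ contains surjections from $\kappa$ onto $\On$ and onto $M[G]$. Collection, Replacement and Separation all fail in $\MM[G]$, and the last of these fails for a subset of $\kappa$.
\end{theorem}

\begin{proof}
If $g\in\C$ maps $M$ to names, then the class name
\[\{\la\op(\check\imath,g(x)),q\ra\mid i<\kappa,\ x\in M,\ q\in A_{i,x}\}\]
evaluates to the function $i\mapsto g(F(i))^G$ on $\kappa$. Taking $g$ onto the check names of ordinals gives a surjection onto $\On$. Taking $g$ onto the class of all names gives a surjection $S\colon\kappa\to M[G]$. No element of $M[G]$ contains the range of $S$ as a subset, so Collection and Replacement fail. The set
\[X=\{i<\kappa\mid i\notin S(i)\}\]
is definable over $\MM[G]$ from the class parameter $S$. It differs from every $S(i)$, so $X\notin M[G]$.
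\end{proof}

\section{The extension maximality principle}\label{sec:emp}

The second half of (6) is called the \emph{extension maximality principle} in \cite{HKS}. Its failure will be witnessed by the set $X$ that we have just found.

\begin{theorem}\label{emp}
$\PP$ is pretame if and only if it satisfies Theorem \ref{main}(6).
\end{theorem}

\begin{proof}
Let $\PP$ be pretame, so that it satisfies the forcing theorem. Let $H$ be generic for a dense extension $\QQ$. Clearly $M[G]\subseteq M[H]$. Given a $\QQ$-name $\sigma\in M$, apply Lemma \ref{bound}(2) to the classes $A_u=\{r\in P\mid r\leq u\}$, for the conditions $u$ that occur hereditarily in $\sigma$. For these $u$, we have $u\in H$ if and only if $G$ meets $A_u\cap d$. For $\tau=\sigma$ and the names $\tau$ that occur hereditarily in $\sigma$, recursively define $\PP$-names
\[\bar\tau=\{\la\bar\rho,r\ra\mid\la\rho,u\ra\in\tau,\ r\in A_u\cap d\}.\]
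By induction, $\bar\tau^G=\tau^H$. Hence $\sigma^H\in M[G]$.

Now suppose that $\PP$ satisfies the forcing theorem but is not pretame. Take $G$ and $X$ as in the proof of Theorem \ref{sep}, and let $\dot S$ be a class name for $S$. For $i<\kappa$, add the supremum $s_i$ of the class $\{q\mid q\Vdash\check\imath\notin\dot S(\check\imath)\}$. Then $\{\la\check\imath,s_i\ra\mid i<\kappa\}^H=X$ is in $M[H]\setminus M[G]$.
\end{proof}

\section{Nice names}\label{sec:nice}

To defeat all nice names, we have to diagonalize against names that mention the very suprema we are adding. This circularity is harmless, because a nice name uses only \emph{positive} information about the generic filter, and so we can take a least fixed point. The argument resembles the proof that the complement of the halting set is not computably enumerable. The device of storing information in names for ordinals is adapted from \cite[Lemmas 6.2 and 6.5]{HKS}.

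\begin{theorem}\label{nice}
$\PP$ is pretame if and only if it satisfies Theorem \ref{main}(7).
\end{theorem}

\begin{proof}
Let $\PP$ be pretame, and let $H$ be generic for a dense extension $\QQ$. Then $\QQ$ is pretame and satisfies the forcing theorem. Given $\sigma^H\subseteq\gamma\in\On$, let $A_\alpha=\{q\in Q\mid q\Vdash\check\alpha\in\sigma\}$ for $\alpha<\gamma$, and apply Lemma \ref{bound}(2) to the antichains $A_\alpha^*$. Then $\bigcup_{\alpha<\gamma}\{\check\alpha\}\times(A_\alpha^*\cap d)$ is a nice name for $\sigma^H$.

Now suppose that $\PP$ is not pretame, and let $G\ni p$ be generic. For $i<\kappa$ and $u\in P\cup\kappa$, write $i\to u$ if $\la i,u\ra\in F(i)$. Let $Y$ be the set of all $i<\kappa$ from which there is a finite path
\[i=i_0\to i_1\to\dots\to i_n\to i_{n+1},\qquad\text{with }i_0,\dots,i_n<\kappa\text{ and }i_{n+1}\in G.\]
Then
\begin{equation}\label{fix}
i\in Y\iff\exists u\in G\cup Y\ \ \la i,u\ra\in F(i).\tag{$\ast$}
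\end{equation}
A path is witnessed by a single condition. To be precise, let $B_i$ be the class of all $q$ for which there are $i=i_0,\dots,i_n<\kappa$, a condition $i_{n+1}\geq q$ and sets $x_0,\dots,x_n$ such that $q\in A_{i_k,x_k}$ and $\la i_k,i_{k+1}\ra\in x_k$ for all $k\leq n$. Then $\la B_i\mid i<\kappa\ra\in\C$, and $i\in Y$ if and only if $G$ meets $B_i$. Obtain $\QQ$ by adding the suprema $s_i$ of the $B_i$. By Lemma \ref{sup}, $s_i\in H$ exactly if $i\in Y$, and
\[H=Q\cap(G\cup Y).\]

Write $2i$ for the ordinal $2\cdot i$. The name $\mu_i=(2i)\check{\ }\cup\{\la(2i)\check{\ },s_i\ra\}$ evaluates to $2i+1$ if $i\in Y$, and to $2i$ otherwise. So $Z=\{\mu_i^H\mid i<\kappa\}$ is a set of ordinals in $M[H]$, and $2i\in Z$ if and only if $i\notin Y$.

Suppose that $\tau$ is a nice $\QQ$-name with $\tau^H=Z$. Since $F$ is onto $M$, there is $i<\kappa$ with
\[F(i)=\{\la j,u\ra\in\kappa\times Q\mid\la(2j)\check{\ },u\ra\in\tau\}.\]
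By \eqref{fix},
\[i\in Y\iff\exists u\in H\ \la(2i)\check{\ },u\ra\in\tau\iff2i\in Z\iff i\notin Y,\]
a contradiction.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The Ord-chain condition}\label{sec:cc}

The companion result \cite[Theorem 1.13]{HKS} follows the same pattern, with a bound $d$ that no longer depends on the generic filter. The diagonal argument below is a form of one due to Hamkins; see \cite[Lemma 4.4]{HKS}.

\begin{theorem}
If $\PP$ satisfies the forcing theorem, the following are equivalent.
\begin{enumerate}
\item $\PP$ satisfies the $\On$-cc.
\item Whenever $q\Vdash\exists x\,\varphi(x)$, where $\varphi$ may contain names and class names, there is a name $\tau\in M$ with $q\Vdash\varphi(\tau)$.
\item $\PP$ densely has a unique Boolean $M$-completion.
\item $\PP$ has a Boolean $\C$-completion.
\item For every dense extension $\QQ$ and every $\QQ$-name $\sigma\in M$, there is a $\PP$-name $\tau\in M$ with $\one\Vdash_\QQ\sigma=\tau$.
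\item For every dense extension $\QQ$, whenever $\sigma\in M$ and $\one\Vdash_\QQ\sigma\subseteq\check\gamma$ with $\gamma\in\On$, there is a nice $\QQ$-name $\tau$ with $\one\Vdash_\QQ\sigma=\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), so that $A^*$ is a set for every open class $A$. Then $\PP$ is pretame: given a dense class $D$ with downward closure $A$, choose an element of $D$ above each element of $A^*$. Dense extensions inherit the $\On$-cc, since we can choose an element of $P$ below each member of an antichain. In the proofs of Theorems \ref{emp} and \ref{nice}, we may take $d$ to be the union of the sets $A_u^*$ or $A_\alpha^*$, respectively. This does not depend on $H$, which gives (5) and (6).

For (2), let $A=\{a\leq q\mid\exists\tau\ a\Vdash\varphi(\tau)\}$, and choose a witness $\tau_a$ for each $a\in A^*$. Every generic $G\ni q$ contains exactly one $a\in A^*$, and the name
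\[\big\{\la\rho,s\ra\bigm| a\in A^*,\ \la\rho,r\ra\in\tau_a,\ s\in\{t\mid t\leq a,r\}^*\big\}\]
evaluates to $\tau_a^G$ for this $a$.

By Theorem \ref{bc}, $\PP$ has a Boolean $M$-completion. In any such completion, a subclass $C$ has the supremum $\bigvee\{r\in P\mid\exists b\in C\ r\leq b\}^*$, which gives (4). As for set forcing, any two Boolean $\C$-completions are isomorphic over $\PP$, by sending $b$ to the supremum of $\{r\in P\mid r\leq b\}$ in the other algebra. Applying this to every dense extension gives (3).

Now assume that (1) fails, and let $\la a_x\mid x\in M\ra$ enumerate an antichain injectively. Let $\Gamma=\{\la\check\xi,a_\xi\ra\mid\xi\in\On\}$. Then $\one\Vdash\exists x\,(\Gamma\neq\emptyset\to x\in\Gamma)$. A witnessing name would take every $\xi\in\On$ as a value, which is impossible by ranks. So (2) fails.

Given a sequence $\la E_x\mid x\in M\ra$ of subclasses of $P$, let $B=\{a_x\mid a_x\in E_x^\perp\}$. Then $a_x$ lies in exactly one of $B^\perp$ and $E_x^\perp$. So no $E_x$ meets the same generic filters as $B$.

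First, given a Boolean $M$-completion $\BB$, take $E_b=\{r\in P\mid r\leq b\}$ for $b\in\BB$, and $E_x=\emptyset$ for other $x$. Then $B$ has no supremum in $\BB$, so (4) fails. Add a supremum of $B$ to $\PP$. If the resulting forcing has a Boolean $M$-completion, this is a completion of $\PP$ that is not isomorphic to $\BB$ over $\PP$. So (3) fails.

Second, take $E_x=x\cap P$. Then no set $x\subseteq P$ meets the same generic filters as $B$; in particular, $B$ and $B^\perp$ are nonempty. Add the supremum $s$ of $B$. If a $\PP$-name $\tau$ were forced to equal $\{\la\check0,s\ra\}$, then $\ran\tau$ would be such a set, so (5) fails. Finally, add instead the supremum $s$ of $B^\perp$. The name $\{\la\{\la\check0,s\ra\},\one\ra\}$ evaluates to $\{0\}$ if $G$ meets $B$, and to $\{1\}$ otherwise. Suppose that a nice name is forced to equal it, and let $x$ be its antichain at $\check0$. Then $H$ meets $x$ exactly if $s\notin H$, so $s\notin x$. Thus $x$ is a subset of $P$ that meets the same generic filters as $B$, a contradiction. So (6) fails.
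\end{proof}

\section{Open questions}

Of the clauses about the forcing theorem in (2), (3) and (6) of Theorem \ref{main}, only the last one is still in use. It is needed to see that the conditions forcing $i\in X$ form a class. So our argument leaves \cite[Question 7.2]{HKS} open.

\begin{question}
Does the extension maximality principle alone imply pretameness?
\end{question}

All our results about non-pretame forcings depend on the set-like well-order through Lemma \ref{collapse}. This suggests the following special case of \cite[Question 7.3]{HKS}.

\begin{question}
Does Lemma \ref{collapse}, with an arbitrary set in place of $\kappa$, hold over models of $\GB$ without global choice?
\end{question}

\end{document}
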